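\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\step}[2]{\par\medskip\noindent(#1) {\em #2}\par\medskip\noindent}
\def\dd{\hbox{-}}

\title{Excluding a broom, with or without the antibroom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\em $t$-broom} is the star $K_{1,t+1}$ with one edge subdivided, and the {\em $t$-antibroom} is its complement. Chudnovsky, Cook and Seymour described the graphs that contain neither as an induced subgraph when $t=2$. We give a structure theorem for every $t$, and a second one in which only the broom is excluded. Both descriptions are necessary and sufficient, up to a change in $t$.
\end{abstract}

\section{Introduction}

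All graphs here are finite and simple, and $G$ {\em contains} $F$ if $F$ is isomorphic to an induced subgraph of $G$. The {\em $t$-broom} consists of a path $c\dd a\dd b$ and $t$ more vertices, the {\em bristles}, adjacent only to $c$. Its complement, the {\em $t$-antibroom}, consists of a $t$-vertex clique $L$, two nonadjacent vertices $a,b$ adjacent to all of $L$, and a vertex $c$ adjacent only to $b$; we denote it by $(L,a,b,c)$. When $t=2$ these are the {\em fork} and the {\em antifork}.

A set $X\subseteq V(G)$ is {\em homogeneous} if no vertex outside $X$ has both a neighbour and a nonneighbour in $X$, and $G$ is {\em prime} if it has no homogeneous set $X$ with $1<|X|<|V(G)|$. Chudnovsky, Cook and Seymour~\cite{ccs} showed how to construct all graphs with no fork or antifork. Their theorem says how homogeneous sets can arise, and describes the prime graphs as follows.

\begin{thm}\label{ccs}
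If $G$ is prime and contains no fork or antifork, then $G$ or $\overline G$ is the line graph of a triangle-free graph.
\end{thm}

We extend their description in two ways: we allow every $t$, and we remove the hypothesis about the complement. Roughly, our results are these.
\begin{itemize}
\item If $G$ is prime and has no $t$-broom or $t$-antibroom, then either $G$ or $\overline G$ is the line graph of a hypergraph of bounded rank and codegree, or $G$ is a ``staircase''. Staircases are needed for all $t\ge3$.
\item If $G$ is prime and has no $t$-broom, then either $G$ does not contain $K_{1,2t-1}$, or $\overline G$ is a ``cascade'', a graph assembled along a rooted tree. The number $2t-1$ is best possible.
\end{itemize}
The precise statements are \ref{twosided} and \ref{onesided}. In \ref{classes} we add one substitution rule, and obtain a characterization of the classes of graphs that exclude a broom, and of those that exclude a broom and an antibroom. These descriptions are exact only up to the values of their parameters; in particular, for the fork and antifork themselves, \ref{ccs} is sharper than \ref{twosided}.

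As far as we know, no structure theorem was available for $t\ge3$. The closest result in spirit is that of Chudnovsky, Norin, Reed and Seymour~\cite{cnrs}, who excluded a subgraph of a star and the complement of another. Several problems about fork-free graphs have been reduced to claw-free graphs, including finding a stable set of maximum weight~\cite{lm} and perfect divisibility~\cite{xz,lswwz}; and the theorem of~\cite{ccs} has been applied to Hadwiger's conjecture~\cite{cy}. For general $t$, Liu, Schroeder, Wang and Yu~\cite{lswy} proved that graphs with no $t$-broom have chromatic number $\chi$ at most polynomial in their clique number $\omega$ (see also~\cite{nguyen}). It was shown in~\cite{ccs} that $\chi\le2\omega$ when the fork and antifork are excluded, and in the last section we obtain a linear bound for every $t$.

\begin{thm}\label{colour}
Let $t\ge2$. If $G$ contains no $t$-broom or $t$-antibroom, then $\chi(G)\le 2^{150t}\omega(G)$.
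\end{thm}

The coefficient has to be exponential. For $t\ge3$ there is a graph with $\lfloor2^{t/2}\rfloor$ vertices and no clique or stable set of size $t$~\cite{erdos}. The complete join of any number of copies of it has no $t$-broom or $t$-antibroom, and satisfies $\chi\ge\lfloor2^{t/2}\rfloor t^{-2}\omega$.

\section{Basic graphs and safe substitutions}

We write $N(v)$ for the set of neighbours of $v$, $N[v]=N(v)\cup\{v\}$, and $\alpha(G)=\omega(\overline G)$. A {\em nonneighbour} of $v$ is a vertex outside $N[v]$. Two disjoint sets are {\em complete} to each other if all edges between them are present, and {\em anticomplete} if none are. Parts of a partition may be empty. A clique is {\em shared} if it is complete to two distinct nonadjacent vertices. The intersection of two distinct maximal cliques is shared, and so is $N(v)\cap Q$ when $Q$ is a maximal clique and $v\notin Q$.

Let $r\ge1$ be an integer. An {\em $r$-line graph} is a graph with a set of cliques covering all its edges, such that each vertex is in at most $r$ of them and every two of them have at most $r$ vertices in common. These are the line graphs of hypergraphs (with repeated edges allowed) of rank and codegree at most $r$.

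A graph $G$ is an {\em $r$-staircase} if $V(G)$ has a partition $(W_0,\ldots,W_n)$, with $n\ge2$, such that
\begin{itemize}
\item $|W_i|\le r$ for $i\ge1$, and $W_1\cup\cdots\cup W_n$ is partitioned into a clique $K$ and a stable set $S$;
\item for $j\ge2$, $K\cap W_j$ is complete and $S\cap W_j$ is anticomplete to $W_0\cup\cdots\cup W_{j-2}$; and
\item $G[W_0\cup W_1\cup W_2]$ or its complement is an $r$-line graph with $\alpha\le r$.
\end{itemize}
The complement of an $r$-staircase is an $r$-staircase. Our first main theorem is:

\begin{thm}\label{twosided}
For every $t\ge2$ there exists $r$ such that, if $G$ is prime and contains no $t$-broom or $t$-antibroom, then either
\begin{itemize}
\item one of $G,\overline G$ is an $r$-line graph; or
\item $G$ is an $r$-staircase.
\end{itemize}
\end{thm}

When only the broom is excluded, there are two rich classes that we take as basic: graphs with no large induced star, and complements of graphs with no large shared clique. Graphs with no large shared clique can be combined along a tree, as follows.

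Let $R$ be a rooted tree, and let $(W_x:x\in V(R))$ be a partition of $V(H)$ into {\em bags}. Let $V_x$ be the union of the bags of $x$ and its descendants. For each node $x$ that has a grandparent, let $K_x$ be a clique, possibly empty, included in the bag of the grandparent; we call $K_x$ a {\em stem}. The graph $H$ is an {\em $r$-cascade} if these can be chosen such that
\begin{itemize}
\item the root bag is a clique, every vertex of $H$ has fewer than $r$ nonneighbours in it, and every stem not included in it has fewer than $r$ vertices;
\item for each node $x$ other than the root, no $r$-vertex clique in $W_x$ is shared in the subgraph induced on the bags of $x$ and its neighbours in $R$;
\item each stem $K_x$ is complete to $V_x$, and to every vertex in the bag of the parent of $x$ that has a neighbour in $V_x$; and
\item every edge lies within a bag, or joins the bags of adjacent nodes, or joins $K_x$ to $V_x$ for some $x$.
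\end{itemize}
For an example, take two vertices $p_x,q_x$ for each node $x$ of a rooted tree. Join $q_x,q_y$ when $x,y$ are adjacent, and join $p_x$ to $q_x$ and to $p_y,q_y$ for all descendants $y$ of $x$. With bags $\{p_x,q_x\}$, and a new root with an empty bag, this is a $3$-cascade. Our second main theorem is:

\begin{thm}\label{onesided}
Let $t\ge2$, and let $G$ be prime and contain no $t$-broom. Then either
\begin{itemize}
\item $G$ does not contain $K_{1,2t-1}$; or
\item $\overline G$ is a $32t$-cascade.
\end{itemize}
\end{thm}

We prove \ref{onesided} in section 4 and \ref{twosided} in section 5. The rest of this section concerns their converses. First we need a description of cascades that does not mention the tree. An {\em $r$-layering} of $H$ is a partition $(L_0,L_1,\ldots)$ of $V(H)$ such that
\begin{itemize}
\item[(A)] $L_0$ is a clique, and every vertex has fewer than $r$ nonneighbours in $L_0$;
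\item[(B)] for $i\ge1$, no $r$-vertex clique in $L_i$ is shared in $H$;
\item[(C)] if $u\in L_i$ and $v\in L_j$ are adjacent and $j\ge i+2$, then $N[v]\subseteq N[u]$; and
\item[(D)] if $1\le i\le j-2$, then every vertex of $L_j$ has fewer than $r$ neighbours in $L_i$.
\end{itemize}

\begin{thm}\label{layering}
A graph $H$ is an $r$-cascade if and only if it has an $r$-layering.
\end{thm}
\Proof
Given an $r$-cascade, let $L_i$ be the union of the bags at distance $i$ from the root. Then (A) and (D) are clear. For (C), let $u\in K_x$ and $v\in V_x$, and let $z\ne u$ be a neighbour of $v$. If $z$ is in $V_x$ or in the bag of the parent of $x$, then $z$ is adjacent to $u$. Otherwise $z\in K_y$, where $y$ is $x$ or an ancestor of $x$. If $y=x$ then $u,z$ lie in a clique. If $y$ is the parent of $x$, then $u$ is in the bag of the parent of $y$ and has a neighbour in $V_y$. In the remaining case $u\in V_y$. So in all cases $u,z$ are adjacent, and (C) holds. For (B), an $r$-vertex clique in $L_i$ lies in one bag $W_x$. By (C) and (D), two nonadjacent vertices complete to it both lie in $L_{i-1}\cup L_i\cup L_{i+1}$, and hence in the bags of $x$ and its neighbours, which is impossible.

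Conversely, take an $r$-layering. Let the root be $H$, with bag $L_0$. For $j\ge1$ let the nodes at depth $j$ be the components of $H[L_j\cup L_{j+1}\cup\cdots]$, each a child of the node at depth $j-1$ that includes it. For such a component $x$ let $W_x=V(x)\cap L_j$, so that $V_x=V(x)$. If $j\ge2$, let $K_x$ be the set of vertices in $L_{j-2}$ with a neighbour in $V_x$; this is a subset of the bag of the grandparent. By (C), and since $x$ is connected, each vertex of $K_x$ is complete to $V_x$, and adjacent to every other vertex with a neighbour in $V_x$. The four conditions for a cascade follow from this and (A), (B), (D). This proves \ref{layering}.~\bbox

\begin{thm}\label{converse}
No $r$-cascade contains a $3r$-antibroom. No $r$-line graph or $r$-staircase contains an $8r^3$-broom or an $8r^3$-antibroom.
\end{thm}
\Proof
Let $(L,a,b,c)$ be an antibroom in a graph with an $r$-layering, where $b\in L_j$. For $v\in L$ we have $a\in N[v]\setminus N[b]$ and $c\in N[b]\setminus N[v]$. So by (C), $L$ meets $L_i$ only if $|i-j|\le1$. By (A) applied to $c$, and by (B), it follows that $|L|<3r$.

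An $r$-line graph does not contain $K_{1,r+1}$, and two nonadjacent vertices in it have at most $r^3$ common neighbours. This gives the claim for $r$-line graphs.

For staircases it suffices, by taking complements, to consider an antibroom $(L,a,b,c)$. If $L$ meets $W_0$, then $a,b\in K\cup W_0\cup W_1$. One of them is not in $K$, and the other is nonadjacent to it, so both are in $W_0\cup W_1\cup W_2$. Hence $|L\cap W_0|\le r^3$. Next suppose that $L\cap K$ has vertices $u\in W_i$ and $v\in W_j$ with $j\ge i+5$. Say that the vertices of $W_l$ have {\em index} $l$. Since $c,v$ are nonadjacent, $c$ has index at least $j-1$ and belongs to $S$. So $b$ has index at least $j-2$ and belongs to $K$; and so $a$ has index at least $j-3$ and belongs to $S$. But then $a,u$ are nonadjacent, a contradiction. Thus $|L\cap K|\le5r$, and $|L|\le r^3+5r+1<8r^3$. This proves \ref{converse}.~\bbox

Let $P$ be a graph and let $G_v\;(v\in V(P))$ be disjoint non-null graphs. {\em Substituting} them into $P$ means taking their union and making $V(G_u)$ complete to $V(G_v)$ for each edge $uv$ of $P$. The substitution is {\em $r$-safe} if $\alpha(G_v)\le r$ whenever $v$ is an end of an induced four-vertex path of $P$. It is {\em doubly $r$-safe} if in addition $\omega(G_v)\le r$ whenever $v$ is an internal vertex of such a path. Assuming \ref{twosided} and \ref{onesided}, we obtain:

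\begin{thm}\label{classes}
Let $\mathcal C$ be a class of non-null graphs.
\begin{itemize}
\item Some broom is contained in no member of $\mathcal C$ if and only if, for some $r$, every member can be built from one-vertex graphs by repeated $r$-safe substitution into graphs not containing $K_{1,r}$ and complements of $r$-cascades.
\item Some broom and some antibroom are contained in no member of $\mathcal C$ if and only if, for some $r$, every member can be built from one-vertex graphs by repeated doubly $r$-safe substitution into $r$-line graphs, their complements, and $r$-staircases.
\end{itemize}
\end{thm}
\Proof
Every graph $G$ with at least two vertices arises by substitution into a prime graph $P$ with at least two vertices~\cite{gallai}: partition $V(G)$ into at least two nonempty homogeneous sets, using as few as possible. Here $G$ contains $P$ and each $G_v$. If $G$ has no $t$-broom the substitution is $t$-safe, and if also $G$ has no $t$-antibroom it is doubly $t$-safe. So the ``only if'' statements follow by induction from \ref{onesided} and \ref{twosided}.

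For the ``if'' statements, by \ref{converse} and by taking complements, it suffices to show the following: if $P$ has no $s$-broom, no $G_v$ has an $rs$-broom, and the substitution is $r$-safe, then its result has no $rs$-broom. Suppose $F$ is one. Each set $V(F)\cap V(G_v)$ is homogeneous in $F$ and different from $V(F)$, and so either has at most one vertex or consists of bristles. Consequently, if $G_v$ contains a bristle then $v$ is an end of an induced four-vertex path of $P$, and $G_v$ contains at most $r$ bristles. There are therefore at least $s$ such vertices $v$, and $P$ has an $s$-broom, a contradiction. This proves \ref{classes}.~\bbox

\section{Maximal cliques in prime graphs}

From now on $t\ge2$ is fixed and $k=2t-1$. If $Q$ is a maximal clique and $v\notin Q$, we write $Q(v)=N(v)\cap Q$. Throughout this section, $H$ is a prime graph with no $t$-antibroom.

Everything rests on the next lemma, which says that the sets $Q(v)$ nearly form a chain. Its step (2) develops an observation used in~\cite{ccs,lswy}: in a graph with no $t$-broom, a vertex complete to a stable set of size $t$ cannot distinguish the ends of an edge anticomplete to that set.

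\begin{thm}\label{nested}
Let $Q$ be a maximal clique of $H$, and let $u,w\notin Q$. Suppose that $|Q(u)\setminus Q(w)|\ge t$ and $|Q\setminus Q(w)|\ge k$. (Both hold if $|Q(u)\setminus Q(w)|\ge k$.) Then $u,w$ are nonadjacent and $Q(w)\subseteq Q(u)$.
\end{thm}
\Proof
We work in $G=\overline H$, where $Q$ is a maximal stable set. For each vertex $v$ let $S_v=N_G[v]\cap Q$; this is nonempty. We are given that $|S_w|\ge2t-1$ and $|S_w\setminus S_u|\ge t$, and must show that $u,w$ are adjacent in $G$ and $S_u\subseteq S_w$. Since $G$ has no $t$-broom,
\[
|S_c\setminus(S_a\cup S_b)|<t\quad\text{for every induced path $c\dd a\dd b$ of $G$.}\tag{$*$}
\]
\step{1}{If $|S_w\setminus S_v|\ge t$, then either $v,w$ are adjacent and $S_v\subseteq S_w$, or they are nonadjacent and $S_v\cap S_w=\emptyset$.}
This is clear if $v\in Q$, so let $v\notin Q$. If $v,w$ are adjacent and $s\in S_v\setminus S_w$, then $w\dd v\dd s$ violates $(*)$. If they are nonadjacent and $s\in S_v\cap S_w$, then $w\dd s\dd v$ violates $(*)$. This proves (1).

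\step{2}{The set $Y=\{v:S_v\cap S_w=\emptyset\}$ is stable in $G$.}
By (1), $w$ is anticomplete to $Y$. If $Y$ is not stable, then some component of $G[Y]$ has at least two vertices, and its vertex set is not homogeneous. So there is an induced path $z\dd a\dd b$ with $a,b\in Y$ and $z\notin Y$. By $(*)$, $|S_z\cap S_w|\le t-1$, and hence $|S_w\setminus S_z|\ge t$. Since $z\notin Y$, (1) implies that $z,w$ are adjacent. But then $w\dd z\dd a$ violates $(*)$. This proves (2).

\bigskip
If $u\in Y$ then $S_u$ is a nonempty set of neighbours of $u$ in $Y$, contrary to (2). So $u\notin Y$, and the result follows from (1). This proves \ref{nested}.~\bbox

\begin{thm}\label{near}
Let a clique $T$ of $H$ be complete to two nonadjacent vertices $a,b$. Then every $v\in N[a]$ has fewer than $k$ nonneighbours in $T$.
\end{thm}
\Proof
Extend $T\cup\{b\}$ to a maximal clique $Q$; thus $a\notin Q$. We may assume that $v\notin Q\cup\{a\}$, and then $|Q(a)\setminus Q(v)|<k$ by \ref{nested}. This proves \ref{near}.~\bbox

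\begin{thm}\label{least}
Let $Q\ne V(H)$ be a maximal clique of $H$, and choose $w\notin Q$ with $|Q(w)|$ minimum. Then every vertex has fewer than $k$ nonneighbours in $Q(w)$.
\end{thm}
\Proof
If $v$ has $k$ nonneighbours in $Q(w)$, then $v\notin Q$, and $Q(v)$ is a proper subset of $Q(w)$ by \ref{nested}, a contradiction. This proves \ref{least}.~\bbox

Using primeness once more, we find that the chain has no large gaps.

\begin{thm}\label{gaps}
Let $Q\ne V(H)$ be a maximal clique of $H$, and let $T\subseteq Q$. Let $n_1,n_2$ be the least and greatest of the numbers $|N(v)\cap T|\;(v\notin Q)$. Then every set of $k$ consecutive integers that meets $[n_1,n_2]$ contains one of these numbers.
\end{thm}
\Proof
If not, then $V(H)\setminus Q$ can be partitioned into nonempty sets $Y,Z$ with $|N(z)\cap T|>|N(y)\cap T|+k$ for all $y\in Y$ and $z\in Z$. Let $C=\bigcup_{y\in Y}Q(y)$. By \ref{nested}, $Z\cup(Q\setminus C)$ is complete to $C$ and anticomplete to $Y$, and so is homogeneous. It is not $V(H)$; and it has at least two vertices, because a vertex of $Z$ has a nonneighbour in $Q$. This contradiction proves \ref{gaps}.~\bbox

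\section{Excluding a broom}

By \ref{layering}, the following is equivalent to \ref{onesided}.

\begin{thm}\label{onesided2}
Let $H$ be prime, with no $t$-antibroom, and suppose that some vertex is anticomplete to a $k$-vertex clique. Then $H$ has a $32t$-layering.
\end{thm}
\Proof
Extend the given clique to a maximal clique $Q_0$, and choose $w\notin Q_0$ with $|Q_0(w)|$ minimum. Let $B=Q_0(w)$ and $A=Q_0\setminus B$. Thus $|A|\ge k$. Fix $q\in A$.

\step{1}{Every clique $T$ that is disjoint from $B$ and complete to $\{w,q\}$ has fewer than $2k$ vertices.}
Each vertex of $T$ is adjacent to $w$ and lies outside $Q_0$, and so by \ref{nested} has at most $t-1<|A|/2$ neighbours in $A$. Since $A\subseteq N[q]$, each vertex of $A$ has fewer than $k$ nonneighbours in $T$, by \ref{near}. Counting nonadjacent pairs gives $|T||A|/2<k|A|$. This proves (1).

\bigskip
Since $H$ is prime and has at least four vertices, every vertex has a nonneighbour. For each vertex $v$, let $d(v)$ be the maximum size of a clique $T$, disjoint from $B$, that is complete to $\{v,v'\}$ for some nonneighbour $v'$ of $v$. We call a pair $(T,v')$ attaining the maximum a {\em witness} for $v$. The layers will be defined by the values of $d$.

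\step{2}{If $v\in B$ then $d(v)<4k$. If $u,v$ are adjacent and $d(u)\le d(v)-2k$, then $N[v]\subseteq N[u]$.}
Let $(T,v')$ be a witness for $v$. By \ref{near}, every two nonadjacent neighbours of $v$ have more than $d(v)-2k$ common neighbours in $T$. If $v\in B$, we apply this to $w,q$ and use (1). For the second statement, if $x\in N[v]\setminus N[u]$ then we apply it to $u,x$, and deduce that $d(u)>d(v)-2k$. This proves (2).

\step{3}{Let $Q$ be a maximal clique, and let $T\subseteq Q\setminus B$ be complete to some vertex outside $Q$. For every integer $j$ with $3k\le j\le|T|$, there exists $y\notin Q$ with $j-k<|N(y)\cap T|\le j$.}
By \ref{gaps} it suffices to find a vertex outside $Q$ with fewer than $3k$ neighbours in $T$. If one of $w,q$ is in $Q$, the other will do, by (1). If neither is in $Q$, then by \ref{nested} one of $Q(w)\setminus Q(q)$, $Q(q)\setminus Q(w)$ has size less than $k$; and since $w,q$ have fewer than $2k$ common neighbours in $T$, one of $w,q$ will do. This proves (3).

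\step{4}{If $Q$ is a maximal clique and $u\in Q$, then $u$ has a nonneighbour $z$ with $|Q(z)\setminus B|>d(u)-5k$.}
Let $(T,z)$ be a witness for $u$. We may assume that $|T|\ge5k$. Extend $T\cup\{z\}$ to a maximal clique $Q'$; thus $u\notin Q'$. By (3) there exists $y\notin Q'$ such that $T'=N(y)\cap T$ satisfies
\[|T|-3k<|T'|\le|T|-2k.\]
Let $v\in Q\setminus Q'$. Since $v\in N[u]$, it has fewer than $k$ nonneighbours in $T$, by \ref{near}. So $|Q'(v)\setminus Q'(y)|\ge k$, and $v$ is complete to $T'$ by \ref{nested}. It follows that $Q\cup T'$ is a clique, and so $T'\subseteq Q$. Hence $T'\subseteq Q(z)\setminus B$. This proves (4).

\step{5}{If $T$ is a shared clique disjoint from $B$, with $|T|\ge5k$, then there exist $u,v\in T$ with $d(v)-d(u)>|T|-10k$.}
Since $T$ is shared, there is a maximal clique $Q\supseteq T$ such that some vertex outside $Q$ is complete to $T$. By (3) there exist $x,y\notin Q$ with
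\[2k<|N(x)\cap T|\le3k\quad\text{and}\quad|T|-k\le|N(y)\cap T|<|T|.\]
At least $|T|-4k\ge k$ vertices of $T$ belong to $Q(y)\setminus Q(x)$. So $Q(x)\subseteq Q(y)$ by \ref{nested}. Choose $v\in T\setminus N(y)$; then
\[d(v)\ge|Q(y)\setminus B|\ge|Q(x)\setminus B|+|T|-4k.\]
Choose $u\in T\cap N(x)$, and let $z$ be as in (4). Since $u\in Q(x)\setminus Q(z)$, \ref{nested} implies that $|Q(z)\setminus Q(x)|<k$. Hence $d(u)<|Q(x)\setminus B|+6k$. This proves (5).

\bigskip
Let $L_0=B$, let $L_1=\{v\notin B:d(v)<6k\}$, and for $i\ge2$ let
\[L_i=\{v\notin B:(2i+2)k\le d(v)<(2i+4)k\}.\]
We claim that this is a $32t$-layering. Condition (A) holds by \ref{least}. For $i\ge1$, the values of $d$ on $L_i$ differ by less than $6k$. So by (5), shared cliques in $L_i$ have fewer than $16k<32t$ vertices, and (B) holds. By (2), $d(u)<(2i+4)k$ for all $u\in L_i$, even when $i=0$. Hence $d(v)>d(u)+2k$ whenever $u\in L_i$, $v\in L_j$ and $j\ge i+2$, and (C) follows from (2).

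For (D), let $v\in L_j$ and $1\le i\le j-2$, and let $(T,v')$ be a witness for $v$. By (C), $N(v)\cap L_i$ is a clique. If some $u$ in this clique is nonadjacent to $v'$, then $u\notin T$, and \ref{near} gives $d(u)\ge|T\cap N(u)|>d(v)-k$, a contradiction. So the clique is complete to $\{v,v'\}$, and (D) follows from (B). This proves \ref{onesided2}.~\bbox

The star in \ref{onesided} cannot be made smaller, whatever replaces $32t$.

\begin{thm}\label{sharp}
For every $r$ there is a prime graph $G$ that contains $K_{1,2t-2}$ and no $t$-broom, such that $\overline G$ is not an $r$-cascade.
\end{thm}
\Proof
Take a stable set $A$ of size $2t-2$, and a vertex $w$ complete to it. Add a clique $C$ with one vertex for each $(t-1)$-subset of $A$, adjacent to the members of that subset. Add a long path $x_1\dd\cdots\dd x_n$, with $x_1$ complete to $C$. Only $w$ can have $t+1$ pairwise nonadjacent neighbours, and for each induced path $w\dd a\dd b$, only $t-1$ neighbours of $w$ are nonadjacent to $b$. So there is no $t$-broom.

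A homogeneous set containing two vertices of an induced path $w\dd a\dd c\dd x_1\dd\cdots\dd x_n$ contains the whole path, and hence every vertex. Any other homogeneous set with at least two vertices is a subset of $A\cup C$, and so, because of $w$, of $A$ or of $C$. This is impossible, since no two vertices of $A$ have the same neighbours in $C$, and vice versa. So $G$ is prime.

Suppose $\overline G$ has an $r$-layering. None of $x_2,\ldots,x_{n-1}$ has its neighbourhood in $G$ included in that of another. So by (C), $x_4,\ldots,x_{n-1}$ all lie in the layer of $x_2$ or the two next to it. Since $L_0$ is stable in $G$, and $n$ is large, some $L_i$ with $i\ge1$ contains $r$ of these vertices, pairwise nonadjacent in $G$. They are anticomplete in $G$ to the edge $x_1x_2$, contrary to (B). This proves \ref{sharp}.~\bbox

\section{Excluding a broom and an antibroom}

Let us call a graph {\em tidy} if it contains no $t$-broom or $t$-antibroom. If $G$ is prime and tidy, then section 3 applies to both $G$ and $\overline G$. In particular, \ref{near} applied in $\overline G$ says:
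\[
\begin{array}{l}
\text{if a stable set $T$ is anticomplete to an edge $ab$, then every}\\
\text{nonneighbour of $a$ has fewer than $k$ neighbours in $T$.}
\end{array}\tag{$\dagger$}
\]
We begin with two routine lemmas.

\begin{thm}\label{line}
For every $s\ge2$ there exists $r$ such that every graph with no induced $K_{1,s}$ and no shared clique of size $s$ is an $r$-line graph.
\end{thm}
\Proof
By Ramsey's theorem there exists $\rho$, depending only on $s$, such that nonadjacent vertices have at most $\rho$ common neighbours. Let $m=s+s^2\rho$. Let $v$ be a vertex, and let $I$ be a largest stable subset of $N(v)$; so $|I|<s$. At most $s^2\rho$ vertices have two neighbours in $I$. For $u\in I$, the vertices of $N(v)$ whose only neighbour in $I$ is $u$ form a clique with $u$, from the choice of $I$. So $N[v]$ is the union of at most $m$ maximal cliques containing $v$. Distinct maximal cliques have fewer than $s$ common vertices, and so every other maximal clique containing $v$ has size less than $ms$.

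Now take all maximal cliques of size at least $ms$, together with all edges that lie in none of them. Each vertex is in at most $m+m^2s$ of these cliques, and every two of them have fewer than $s$ common vertices. This proves \ref{line}.~\bbox

\begin{thm}\label{count}
If $\alpha(G),\omega(G)>2s$, then one of $G,\overline G$ contains both $K_{1,s}$ and a shared clique of size $s$.
\end{thm}
\Proof
Let $Q$ be a largest clique and $I$ a largest stable set, and choose $Q'\subseteq Q\setminus I$ and $I'\subseteq I\setminus Q$, both of size $2s$. Passing to the complement if necessary, we may assume that at least half the pairs between $Q'$ and $I'$ are adjacent. Then some vertex of $Q'$ has $s$ neighbours in $I'$, giving the star; and some vertex of $I'$ has $s$ neighbours in $Q'$, giving the shared clique. This proves \ref{count}.~\bbox

The next lemma will bound the size of the clique in \ref{least}.

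\begin{thm}\label{root}
There exists $\beta$, depending only on $t$, with the following property. Let $G$ be prime and tidy, containing $K_{1,2t}$, and let $B$ be a stable set such that every vertex has fewer than $k$ neighbours in $B$. Then $|B|\le\beta$.
\end{thm}
\Proof
Let $w$ be complete to a stable set $A$ of size $2t=k+1$. Let $B'$ be the set of vertices of $B$ that are not in $A\cup\{w\}$ and have no neighbour in it; so $|B'|\ge|B|-k(k+2)$. Since $G$ is connected, there is a minimal set $X$ such that every vertex of $B'$ has a neighbour in $X$. Then $|X|\ge|B'|/k$, and each $x\in X$ has a neighbour $z_x\in B'$ with no other neighbour in $X$. In particular $X$ is disjoint from $A\cup B\cup\{w\}$. By $(\dagger)$, applied to the edge $z_xx$ and the vertex $w$, each $x\in X$ has fewer than $k$ nonneighbours in $A$, and so at least two neighbours in $A$.

If $|B|$ is large enough in terms of $t$, then by Ramsey's theorem there exist distinct $a,a'\in A$, and a clique or stable set $T\subseteq X$ of size $2k$ complete to $\{a,a'\}$. If $T$ is stable and $x\in T$, then the path $a\dd x\dd z_x$ and $t$ other vertices of $T$ form a $t$-broom. So $T$ is a clique. Extend $T\cup\{a\}$ to a maximal clique $Q$. Now $a'\notin Q$ has $2k$ neighbours in $T$, and for $x\in T$, $z_x\notin Q$ has exactly one. By \ref{gaps} there exists $y\notin Q$ with $k\le|N(y)\cap T|<2k$. Choose $x\in T\setminus N(y)$. Then $|Q(y)\setminus Q(z_x)|\ge k$ and $x\in Q(z_x)\setminus Q(y)$, contrary to \ref{nested}. This proves \ref{root}.~\bbox

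\begin{thm}\label{stair}
There exist $s\ge2t$ and $r$, depending only on $t$, such that every prime tidy graph $G$ containing both $\overline{K_{1,2t}}$ and a shared clique of size $s$ is an $r$-staircase.
\end{thm}
\Proof
Let $\beta$ be as in \ref{root}, and let $\lambda=2k^2+2k$, $p=\lambda+6k$ and $s=\beta+p$. Let $m\ge s$ be the maximum size of a shared clique. There is a maximal clique $Q$ such that $\max_{v\notin Q}|Q(v)|=m$. We define the {\em height} $h$ of each vertex as follows. For $v\notin Q$, let $h(v)=m-|Q(v)|$. For $q\in Q$, let $h(q)$ be the minimum height of a nonneighbour of $q$; one exists since $G$ is prime.

Let $h^*$ be the maximum height. By \ref{least}, and \ref{root} applied in $\overline G$, we have $h^*\ge m-\beta\ge p$. By \ref{gaps}, every set of $k$ consecutive integers that meets $[0,h^*]$ contains the height of a vertex outside $Q$. We use this repeatedly.

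\step{1}{If $h(v)\ge h(u)+k$, then $u,v$ are adjacent if and only if $v\in Q$.}
If $v\in Q$, this follows from the definition of $h(v)$. Let $v\notin Q$. If $u\notin Q$, then $u,v$ are nonadjacent by \ref{nested}. If $u\in Q$, let $u'$ be a nonneighbour of $u$ with $h(u')=h(u)$; then $Q(v)\subseteq Q(u')$ by \ref{nested}, and so $u\notin Q(v)$. This proves (1).

\step{2}{The vertices outside $Q$ of height at least $\lambda$ form a stable set.}
For $0\le i\le k$, choose $y_i\notin Q$ with $2ki\le h(y_i)<2ki+k$. By \ref{nested} these are pairwise nonadjacent, and $Q(y_0)\supsetneq\cdots\supsetneq Q(y_k)$. Choose $q\in Q(y_{k-1})\setminus Q(y_k)$. Then $q$ is complete to $T=\{y_0,\ldots,y_{k-1}\}$, and all vertices of $T\cup\{q\}$ have height less than $\lambda-k$. By (1), an edge between two vertices outside $Q$ of height at least $\lambda$ would be anticomplete to $T\cup\{q\}$, contrary to $(\dagger)$. This proves (2).

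\step{3}{For $i\ge k$, at most $\beta+4k$ vertices of $Q$ have height in $[i,i+k)$.}
We may assume that $i\le h^*$. Choose $y\notin Q$ with $i-k\le h(y)<i$. The vertices in question all belong to $Q(y)$. If $h^*<i+2k$, then $|Q(y)|=m-h(y)<\beta+3k$. Otherwise choose $y'\notin Q$ with $i+2k\le h(y')<i+3k$. By (1), none of the vertices in question belongs to $Q(y')$; and since $Q(y')\subseteq Q(y)$ by \ref{nested}, there are at most $h(y')-h(y)<4k$ of them. This proves (3).

\bigskip
Let $W_0$ be the set of vertices of height less than $\lambda+k$, and for $i\ge1$ let $W_i$ be the set with height in $[\lambda+ik,\lambda+(i+1)k)$. Let $K=Q\setminus W_0$ and $S=V(G)\setminus(Q\cup W_0)$. By (1) and (2), all neighbours of vertices in $S$ belong to $Q$. By (1), two vertices of $S\cap W_i$ have the same neighbours in $Q$, except possibly among those with height in $[\lambda+(i-1)k,\lambda+(i+2)k)$. Since $G$ is prime, (3) implies that
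\[|W_i|\le\beta+4k+2^{3(\beta+4k)}\qquad(i\ge1).\]
Together with (1), this gives the first two conditions for a staircase. For the third, let $X=W_0\cup W_1\cup W_2$ and $X'=X\cup W_3$. Choose $y\notin Q$ with $\lambda+5k\le h(y)<p$, and let $D=Q(y)$. Thus $|D|>m-p\ge0$. By (1), every vertex of $D$ has height more than $\lambda+4k$. So $D$ is disjoint from $X'$, and complete to $X'$ by the definition of height.

\step{4}{$G[X']$ has no shared clique of size $p$, and $\overline G[X]$ has no shared clique of size $2k(p+1)$.}
A shared clique of $G[X']$ of size $p$, together with $D$, would contradict the choice of $m$. For the second statement, suppose that a stable set $T\subseteq X$ of size $2k(p+1)$ is anticomplete to an edge $ab$. Extend $T\cup\{a\}$ to a maximal stable set $I$ of $G$. Outside $I$ there is a vertex anticomplete to $T$, namely $b$, and one complete to $T$, namely any vertex of $D$. By \ref{gaps} applied in $\overline G$, there exist $x_1,\ldots,x_p\notin I$ with $2ki\le|N(x_i)\cap T|<2ki+k$. By \ref{nested} applied in $\overline G$, they are pairwise adjacent and complete to $N(x_1)\cap T$. Each has a neighbour and a nonneighbour in $T$, and so belongs to $X'$, by (1). Thus they form a shared clique of $G[X']$ of size $p$, a contradiction. This proves (4).

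\bigskip
By (4) and \ref{count}, one of $G[X],\overline G[X]$ has $\alpha\le4k(p+1)$. By (4) and \ref{line}, that graph is an $r$-line graph for some $r$ depending only on $t$. This proves \ref{stair}.~\bbox

We can now deduce \ref{twosided}, which we state again.

\begin{thm}\label{twosided2}
There exists $r$, depending only on $t$, such that if $G$ is prime and tidy, then either one of $G,\overline G$ is an $r$-line graph, or $G$ is an $r$-staircase.
\end{thm}
\Proof
Let $s$ be as in \ref{stair}. We may assume that neither $G$ nor $\overline G$ contains both $\overline{K_{1,2t}}$ and a shared clique of size $s$. By \ref{line}, it suffices to show that one of $G,\overline G$ contains neither $K_{1,2s+1}$ nor a shared clique of size $2s+1$.

Suppose first that $\alpha(G),\omega(G)>2s$. By \ref{count} and the symmetry, we may assume that $G$ contains $K_{1,s}$ and a shared clique of size $s$. The former implies that $\overline G$ has no shared clique of size $s$, and the latter that $\overline G$ does not contain $K_{1,2t}$, as required.

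So we may assume, by the symmetry, that $\alpha(G)\le2s$. If $G$ has no shared clique of size $s$, then $G$ is as required. Otherwise $\overline G$ does not contain $K_{1,2t}$; and since $\omega(\overline G)\le2s$, $\overline G$ is as required. This proves \ref{twosided2}.~\bbox

To see that staircases are needed when $t\ge3$, let $n\ge3$, and take a clique $\{p_1,\ldots,p_n\}$ and a stable set $\{s_1,\ldots,s_{n+1}\}$, with $p_i,s_j$ adjacent when $j<i$ or $j=i+1$. Any two vertices on the same side have distinct neighbourhoods on the other side, and either these are nested or each has at most two vertices not in the other. Since every induced four-vertex path has its ends in the stable set and its interior in the clique, there is no $3$-broom or $3$-antibroom. A homogeneous set with at least two vertices must meet both sides. So with $p_i$ it contains every $s_j$ adjacent to $p_i$, and with $s_j$ it contains every $p_i$ nonadjacent to $s_j$; and therefore it contains every vertex. Thus the graph is prime. Both it and its complement contain $K_{1,n-1}$, and so neither is an $r$-line graph when $n\ge r+2$.

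\section{Colouring}

We need three known results. Every graph with no $t$-broom and with clique number $w\ge1$ has $\chi\le2w^2R(t,w)$, where $R(t,w)\le2^{t+w}$ is the Ramsey number (\cite[Theorem 2.2]{nguyen}, an explicit form of the bound in~\cite{lswy}). A graph is perfect if neither it nor its complement has an induced cycle of length at least five~\cite{hayward}. Finally, replacing the vertices of a perfect graph by cliques gives a perfect graph~\cite{lovasz}.

Let $g=2^{65t+13}t^2$. By the first result, a tidy graph with $\omega\le64t$ can be partitioned into $g$ stable sets, and one with $\alpha\le64t$ can be partitioned into $g$ cliques.

\begin{thm}\label{weighted}
Let $P$ be prime and tidy, and let $J$ be obtained from $P$ by replacing each vertex $v$ by a clique $C_v$, possibly empty. Then $\chi(J)\le4g\,\omega(J)$.
\end{thm}
\Proof
We may assume that $J$ is non-null. If $P$ does not contain $K_{1,k}$, then each set $N_P[v]$ is a union of $g$ cliques. So $J$ has maximum degree less than $g\,\omega(J)$, and the claim follows.

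If $\overline P$ does not contain $K_{1,k}$, we use induction on $\omega(J)$. Choose $v$ with $C_v\ne\emptyset$, and let $M=V(P)\setminus N_P(v)$. Then $M$ is a union of $g$ stable sets. Delete one vertex from each nonempty $C_u$ with $u\in M$. The deleted vertices can be coloured with $g$ colours. Every largest clique of $J$ includes a nonempty $C_u$ with $u\in M$, since otherwise we could add $C_v$ to it. So the clique number drops, and the claim follows.

By \ref{onesided} and \ref{layering}, we may therefore assume that $P,\overline P$ have $32t$-layerings $(L_i)$, $(L'_j)$ respectively. If $i,j\ge1$, then by (B) and \ref{count}, $P[L_i\cap L'_j]$ has $\alpha\le64t$ or $\omega\le64t$. So $L_i\cap L'_j$ can be partitioned into sets $X_{ij1},\ldots,X_{ijg}$, each a clique or a stable set. By (A), the same is true if $i=0$ or $j=0$. Partition $V(P)$ into $4g$ classes, by grouping the sets $X_{ijl}$ according to $l$ and the parities of $i$ and $j$.

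Suppose that one class has an induced subgraph $F$ that is a cycle of length at least five, or the complement of one. No edge $uv$ of $F$ satisfies $N_F[v]\subseteq N_F[u]$. So by (C), and since $F$ is connected, $V(F)$ lies in a single set $L_i$. Similarly it lies in a single $L'_j$, and hence in one set $X_{ijl}$, which is impossible. Thus each class induces a perfect graph, and so $J$ can be partitioned into $4g$ perfect induced subgraphs. This proves \ref{weighted}.~\bbox

Since $4g^2\le2^{150t}$, the following implies \ref{colour}.

\begin{thm}\label{colour2}
Every tidy graph $G$ satisfies $\chi(G)\le4g^2\omega(G)$.
\end{thm}
\Proof
We use induction on $|V(G)|$, and may assume that $|V(G)|\ge2$. As in \ref{classes}, $G$ arises by a doubly $t$-safe substitution of graphs $G_v$ into a prime tidy graph $P$ with at least two vertices. Let $J$ be obtained from $P$ by replacing each $v$ by a clique of size $\chi(G_v)$. Then $\chi(G)\le\chi(J)$.

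Suppose that every vertex of $P$ is in an induced four-vertex path. Then each $G_v$ has $\alpha\le t$ or $\omega\le t$, and in either case $\chi(G_v)\le g\,\omega(G_v)$. So $\omega(J)\le g\,\omega(G)$, and the result follows from \ref{weighted}.

Now let $x\in V(P)$ be in no such path. Then the vertex set of each component of $P\setminus N[x]$ is homogeneous, and so the nonneighbours of $x$ form a stable set. By the same argument in the complement, $N[x]$ is a clique. So $P$ is perfect, and hence so is $J$. By the inductive hypothesis applied to each $G_v$, we have $\chi(J)=\omega(J)\le4g^2\omega(G)$. This proves \ref{colour2}.~\bbox

\begin{thebibliography}{99}
\bibitem{cy} D. Carter and J. H. Yip, ``Hadwiger's conjecture for \{co-claw, co-gem\}-free graphs and \{fork, antifork\}-free graphs'', arXiv:2605.28050.
\bibitem{ccs} M. Chudnovsky, L. Cook and P. Seymour, ``Excluding the fork and antifork'', {\em Discrete Math.} 343 (2020), issue 5; arXiv:2408.15005.
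\bibitem{cnrs} M. Chudnovsky, S. Norin, B. Reed and P. Seymour, ``Excluding a substar and an antisubstar'', {\em SIAM J. Discrete Math.} 29 (2015), 297--308.
\bibitem{erdos} P. Erd\H{o}s, ``Some remarks on the theory of graphs'', {\em Bull. Amer. Math. Soc.} 53 (1947), 292--294.
\bibitem{gallai} T. Gallai, ``Transitiv orientierbare Graphen'', {\em Acta Math. Acad. Sci. Hungar.} 18 (1967), 25--66.
\bibitem{hayward} R. B. Hayward, ``Weakly triangulated graphs'', {\em J. Combin. Theory Ser. B} 39 (1985), 200--208.
\bibitem{lswwz} F. Liu, S. Sun, Y. Wang, Q. Wu and J. Zeng, ``Every fork-free graph is perfectly weight divisible'', arXiv:2608.13519.
\bibitem{lswy} X. Liu, J. Schroeder, Z. Wang and X. Yu, ``Polynomial $\chi$-binding functions for $t$-broom-free graphs'', {\em J. Combin. Theory Ser. B} 162 (2023), 118--133; arXiv:2106.08871.
\bibitem{lovasz} L. Lov\'asz, ``Normal hypergraphs and the perfect graph conjecture'', {\em Discrete Math.} 2 (1972), 253--267.
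\bibitem{lm} V. V. Lozin and M. Milani\v{c}, ``A polynomial algorithm to find an independent set of maximum weight in a fork-free graph'', {\em J. Discrete Algorithms} 6 (2008), 595--604.
\bibitem{nguyen} T. H. Nguyen, ``On polynomially high-chromatic pure pairs'', arXiv:2504.21127.
\bibitem{xz} B. Xu and M. Zhuang, ``On minimal nonperfectly divisible fork-free graphs'', arXiv:2504.14863.
\end{thebibliography}

\end{document}
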